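\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\title{A short proof of the stable limit law for\\ randomly biased walks on supercritical trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ph}{\mathbb{P}_{h,\nu}}
\newcommand{\Eh}{\mathbb{E}_{h,\nu}}
\newcommand{\Qout}{\mathbb{Q}^{\rm out}}
\newcommand{\pext}{q_{\rm ext}}
\newcommand{\pesc}{p_{\rm esc}}
\newcommand{\pde}{p_{\rm de}}
\newcommand{\vbase}{v_{\rm base}}
\newcommand{\hit}{\mathcal{H}}
\newcommand{\bhit}{\overline{\mathcal{H}}}
\newcommand{\sk}{T^{\circ}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{hyp}{Hypothesis}
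\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\maketitle

\begin{abstract}
Give the edges of a supercritical Galton-Watson tree with leaves independent biases whose logarithm is non-lattice. Hammond proved that, in the sub-ballistic regime, the time taken by the resulting walk to reach distance $n$ converges after rescaling to a stable law. We give a short proof of his theorem, including the value of the scale constant and the assertion about the ballistic regime. The argument uses the one-step recursion for the Laplace transform of an excursion into a trap, the renewal theorem, and a law of large numbers for the number of traps that are entered exactly $N$ times. It needs no coupling and no estimate on the fine geometry of traps. It also removes the tail hypothesis on the offspring law, whose mean may now be infinite.
\end{abstract}

{\footnotesize\tableofcontents}

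\subsection*{Glossary of notation}
\begin{center}
\small
\begin{tabular}{llr}
$[q,Q]$, $\kappa$ & range of the biases; $\kappa=q/(q-1)$ & \pageref{defwalk}\\
$\hit_n$ & time taken by the walk $X$ to reach generation $n$ & \pageref{defwalk}\\
$\sk$, $Y$ & the skeleton and the walk on it & \pageref{defskel}\\
$\Ph$, $m$ & law of a trap and its mean number of offspring & \pageref{defskel}\\
$\omega(v)$, $W$, $D$ & weight of a vertex; weight and depth of a trap & \pageref{defweight}\\
$R_v$ & resistance along the path that leads to $v$ & \pageref{defweight}\\
$u(\lambda)$ & one minus the Laplace transform of an excursion time & \pageref{defexc}\\
$\tilde\nu$, $R$ & tilted bias law; resistance of a ray with such biases & \pageref{eqR}\\
$a_N$ & asymptotic cost of $N$ excursions into one trap & \pageref{thmtrap}\\
$\sigma_n$, $M_N(n)$, $\psi_N$ & hitting times of $Y$; trap counts and their densities & \pageref{defcount}
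\end{tabular}
\end{center}

\section{Introduction}

An external field that drives a particle through a disordered medium also drives it into the dead ends of the medium. A stronger field can therefore produce slower motion \cite{BD}. On a Galton-Watson tree with leaves, Lyons, Pemantle and Peres \cite{LPP} found the bias at which the speed vanishes. Beyond this value the displacement is of polynomial order, but Ben Arous, Fribergh, Gantert and Hammond \cite{BFGH} showed that a lattice effect obstructs a scaling limit. Hammond \cite{H}, building on work with Ben Arous \cite{BH}, proved that a stable limit appears when the biases are random and satisfy a non-lattice condition, as it does in one dimension \cite{KKS}. The purpose of this article is to give a much shorter proof of that theorem.

We begin with the model.

\begin{definition}\label{defwalk}
Fix $Q>q>1$ and set $\kappa=q/(q-1)$. A weighted tree is a locally finite rooted tree in which each edge carries a bias in $[q,Q]$. The biased walk $X$ moves as follows. From a vertex whose edges to its children have biases $\beta_1,\dots,\beta_K$, it steps to the parent or to one of the children, with probabilities proportional to $1,\beta_1,\dots,\beta_K$. At the root, the first option is absent. We write $|v|$ for the generation of $v$, $T_v$ for the tree formed by $v$ and its descendants, and $\hit_n=\inf\{t:|X(t)|=n\}$.
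\end{definition}

Let $(p_k)$ be an offspring law with generating function $f$ and extinction probability $\pext$. Let $\nu$ be a probability measure on $[q,Q]$. The following two hypotheses are in force throughout.

\begin{hyp}\label{hypf}
We have $p_0>0$ and $1<\sum_k kp_k\le\infty$.
\end{hyp}

\begin{hyp}\label{hypnu}
The additive group generated by $\log{\rm supp}(\nu)$ is dense in $\R$.
\end{hyp}

Under $\P$, the tree $T$ is a Galton-Watson tree with offspring law $(p_k)$ conditioned to be infinite, its biases are independent with law $\nu$, and $X$ is the biased walk started at its root. Set $m=f'(\pext)\in(0,1)$, and define $\gamma>0$ by
\begin{equation}\label{eqgamma}
m\int y^\gamma\,\nu(dy)=1 .
\end{equation}
When $\gamma<1$, let $S_\gamma$ be a positive stable variable with $\E e^{-\lambda S_\gamma}=e^{-\lambda^\gamma}$.

\begin{theorem}\label{thm}
If $\gamma<1$, then, in distribution under $\P$,
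\begin{equation}\label{eqmain}
n^{-1/\gamma}\hit_n\longrightarrow\xi^{1/\gamma}S_\gamma
\qquad\text{and}\qquad
n^{-\gamma}|X(n)|\longrightarrow\xi^{-1}S_\gamma^{-\gamma}.
\end{equation}
The constant $\xi\in(0,\infty)$ is given by
\begin{equation}\label{eqxi}
\xi=\sum_{N\ge1}\psi_Na_N=\psi\,\eta\,d_1d_2\,\Gamma(1+\gamma)\Gamma(1-\gamma),
\end{equation}
where $a_N$ is defined in Theorem \ref{thmtrap}, $\psi_N$ in Proposition \ref{propcount}, and $\psi,\eta,d_1,d_2$ in Section~\ref{secconst}.

If $\gamma>1$, then $\hit_n/n$ converges $\P$-almost surely to a constant in $(0,\infty)$.
\end{theorem}

With the second expression for $\xi$, this is Theorem 1 of \cite{H}. There it is also assumed that $\sum_{i\ge k}p_i\le Ck^{-1}(\log k)^{-\alpha}$ for some $\alpha>3$.

The next subsections state the steps of the proof and then compare it with earlier work. Section \ref{sectrap} treats a single trap. Section \ref{secwalk} proves Theorem \ref{thm} with the first expression for $\xi$. Section \ref{secident} checks that the two expressions agree. Apart from elementary probability, we use only the Harris decomposition, the renewal theorem and Karamata's Tauberian theorem, each of which is stated where it is needed. The letter $C$ denotes a finite constant whose value may vary.

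\subsection{The skeleton and the traps}\label{secskel}

\begin{definition}\label{defskel}
A vertex $v\in T$ belongs to the backbone if $T_v$ is infinite. A bud is a child $b$ of a backbone vertex such that $T_b$ is finite, and $T_b$ is then called a trap. The skeleton $\sk$ is the weighted tree formed by the backbone and the buds. The skeleton walk $Y$ is obtained from $X$ by erasing all steps along edges that are not in $\sk$.
\end{definition}

Let $\Ph$ be the law of a Galton-Watson tree with generating function $h(z)=f(\pext z)/\pext$ and independent biases of law $\nu$. Note that $h'(1)=m<1$, and that $h''(1)<\infty$ since $\pext<1$. The Harris decomposition \cite[Section 5.7]{LP} makes two assertions.
\begin{itemize}
\item Backbone vertices reproduce independently, by the following rule. Draw a number $K$ of children from $(p_k)$. Put each child in the backbone with probability $1-\pext$, independently, the others being buds. Condition on the number $J$ of backbone children being positive.
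\item Given the skeleton, the traps are independent with law $\Ph$.
\end{itemize}

Given $T$, the process $Y$ is the biased walk on $\sk$. Each visit of $Y$ to a bud corresponds to an excursion of $X$ into the trap. By the strong Markov property, these excursions are independent given $(T,Y)$, and the law of each depends only on its trap. Since the law of $Y$ given $T$ depends only on $\sk$,
\begin{equation}\label{eqindep}
\text{given $(\sk,Y)$, the traps are still independent with law $\Ph$.}
\end{equation}
It is thus enough to understand the total duration of $N$ excursions into one trap, for fixed $N$, and the number of buds that $Y$ visits exactly $N$ times.

\subsection{An excursion into a given trap}

When discussing a single trap, we use $T$ to denote it.

\begin{definition}\label{defweight}
Let $T$ be a finite weighted tree, of depth $D=\max_v|v|$. Let $\omega(v)$ be the product of the biases on the path from the root to $v$, the empty product being $1$. Writing $v'<v$ when $v'$ is a strict ancestor of $v$, set
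\[
W=\sum_{v\in T}\omega(v),\qquad
W_v=\sum_{v'\in T_v}\frac{\omega(v')}{\omega(v)},\qquad
R_v=\sum_{v'<v}\frac1{\omega(v')}.
\]
\end{definition}

\begin{definition}\label{defexc}
Give the root of $T$ a parent, called the head. An excursion into $T$ steps from the head to the root and then follows the biased walk until it is back at the head. If $\Theta$ is its number of steps and $\lambda>0$, we set
\[
u=u(\lambda)=1-E_T\,e^{-\lambda\Theta},\qquad\eps=1-e^{-2\lambda},
\]
where $E_T$ averages over the walk only.
\end{definition}

The next lemma is deterministic. It shows that, if most of the weight lies below one vertex $v$ far from the root, then $u$ is nearly a function of $\eps W$ and $R_v$.

\begin{lemma}\label{lemexc}
For every finite weighted tree,
\begin{equation}\label{eqsand}
\frac1{\eps W}\le\frac1u\le\frac1{\eps W}+\kappa .
\end{equation}
In particular, $E_T\Theta=2W$. Moreover, for every vertex $v$ other than the root,
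\begin{equation}\label{eqapprox}
\Big|u-\frac{\eps W}{1+R_v\,\eps W}\Big|\le\eps\big(W-\omega(v)W_v\big)+\kappa q^{-|v|}.
\end{equation}
\end{lemma}

\subsection{Repeated excursions into a random trap}

Hypothesis \ref{hypnu} is used only to prove the following result.

\begin{prop}\label{proptail}
If $\gamma<1$, there is $d_1\in(0,\infty)$ such that $\Ph(W>x)\sim d_1x^{-\gamma}$ as $x\to\infty$.
\end{prop}

By (\ref{eqgamma}), $\tilde\nu(dy)=my^\gamma\nu(dy)$ is a probability measure. Let $\tilde\beta_1,\tilde\beta_2,\dots$ be independent with this law, and set
\begin{equation}\label{eqR}
R=1+\frac1{\tilde\beta_1}+\frac1{\tilde\beta_1\tilde\beta_2}+\cdots\;\in[1,\kappa].
\end{equation}
We write $R^{(k)}$ for the sum of the first $k$ terms, so that $0\le R-R^{(k)}\le\kappa q^{-k}$.

\begin{definition}\label{defdom}
Let $T^{[v]}$ be the tree $T$ with $v$ marked and its strict descendants removed. For $k\ge1$, define a measure $\hat\P_k$ on marked trees by
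\[
\hat\E_kF=\Eh\sum_{|v|=k}\omega(v)^\gamma F\big(T^{[v]}\big).
\]
For $x>1$, call $v$ $x$-dominant if $\omega(v)W_v>x$ and $W-\omega(v)W_v\le\sqrt x$.
\end{definition}

Generation $k$ has mean size $m^k$. Hence $\hat\P_k$ is a probability measure, under which the biases on the path to the marked vertex are independent with law $\tilde\nu$. Note also that a generation contains at most one $x$-dominant vertex.

\begin{lemma}\label{lemdom}
Let $\gamma<1$ and $k\ge1$. Under $\Ph(\,\cdot\mid W>x)$, with probability tending to one as $x\to\infty$, generation $k$ contains an $x$-dominant vertex $v$. For any bounded measurable $F$, the pair $\big(F(T^{[v]}),W/x\big)$ converges in law to a pair of independent variables. The first has the law of $F$ under $\hat\P_k$. The second, $V$, satisfies $\P(V>y)=y^{-\gamma}$ for $y\ge1$.
\end{lemma}

These results give the Laplace transform of the time taken by $N$ excursions into the same random trap.

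\begin{theorem}\label{thmtrap}
Let $\gamma<1$ and $N\ge1$. As $\lambda\downarrow0$, $\lambda^{-\gamma}\,\Eh\big[1-(1-u(\lambda))^N\big]$ converges to
\[
a_N:=2^\gamma\gamma d_1\,\E\int_0^\infty\Big[1-\Big(1-\frac w{1+Rw}\Big)^N\Big]\frac{dw}{w^{1+\gamma}}\;\in(0,\infty).
\]
\end{theorem}

\subsection{Counting the visits to traps}

\begin{definition}\label{defcount}
Let $\sigma_n$ be the first time at which $Y$ is at a backbone vertex of generation $n$. For $N\ge1$, let $M_N(n)$ be the number of buds that $Y$ visits exactly $N$ times before $\sigma_n$.
\end{definition}

\begin{prop}\label{propcount}
There are constants $\psi_N\ge0$ with $0<\sum_NN\psi_N<\infty$ such that, almost surely,
\[
\sum_{N\ge1}N\,\Big|\frac{M_N(n)}n-\psi_N\Big|\longrightarrow0
\qquad\text{and}\qquad\sigma_n=O(n).
\]
\end{prop}

\subsection{The two expressions for $\xi$}\label{secconst}

The first expression in (\ref{eqxi}) is now defined. We recall from \cite{H} the constants in the second, taking $\gamma<1$. The constant $\psi=\sum_N\psi_N$ is the number of buds discovered per generation, and $d_1$ is the constant of Proposition \ref{proptail}.

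For the other two, say that laws on trees with a distinguished vertex converge \emph{locally} if the probability of each event determined by a ball about that vertex converges. Let $b_j$ be the $j$-th distinct bud visited. Let $\Qout$ be the local limit of the weighted backbone, together with $b_j$, viewed from $b_j$. Attaching an independent $\Ph$-trap at the distinguished bud gives a law $\Q$.

In such an environment, let $\pesc$ be the probability that the walk started at the head never visits the bud. Let $\vbase$ be the lexicographically first among the deepest vertices of the trap. Let $\pde$ be the probability that the walk started at the bud reaches $\vbase$ before the head; for an infinite trap, it is the probability of never reaching the head. Set $c_f=\pesc^{-1}+\pde^{-1}-1$.

A \emph{cutpoint} of a trap is a non-root vertex that is the only one in its generation to have children. Let $z_k$ be the $k$-th cutpoint in order of depth. Let $\rho$ be the local limit of $\Q(\,\cdot\mid 2c_fW>x)$ as $x\to\infty$. Then
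\begin{align}
d_2&=\big(1-p_0/\pext\big)^{-1}\lim_{k\to\infty}\E_\Q\big[(2c_f\,\omega(z_k))^\gamma;\ z_k\text{ exists}\big],\label{eqdtwo}\\
\eta&=\E_\rho\Big[\frac{\pde}{1-(1-\pesc)(1-\pde)}\Big].\label{eqeta}
\end{align}

\begin{prop}\label{propconst}
Let $\gamma<1$. The limits defining $\Qout$, $\rho$ and $d_2$ exist, the two expressions in (\ref{eqxi}) are equal, and
\begin{equation}\label{eqdone}
d_1=\Big(\gamma m\int y^\gamma\log y\;\nu(dy)\Big)^{-1}\lim_{k\to\infty}\Eh\big[W^\gamma;\,D=k\big].
\end{equation}
\end{prop}

\subsection{A comparison with earlier approaches}

The proof in \cite{BH,H} first shows that a heavy trap is long and thin, and that a deep excursion into it has an almost exponential duration. It then constructs the environment seen from a trap at late time, finds the tail of the total time spent in that trap, and couples the walk to an independent sequence of such environments. A central difficulty is that $c_f$ depends on both the inside and the outside of the trap.

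Three changes shorten the argument. First, conditioning on $Y$ fixes the number of excursions, so that the inside and the outside separate exactly. Second, the Laplace transform of an excursion obeys a recursion, and Lemma \ref{lemexc} follows by induction for every tree, thin or not. Third, we deduce the shape of a heavy trap from the tail of $W$, whereas \cite{BH} deduces the tail from the shape. The traps with a dominant vertex already account for the whole of $d_1x^{-\gamma}$, so no other traps have to be estimated.

Several of the tools are borrowed. The separation of the backbone walk from the excursions is used in \cite{BFGH}, and regeneration on trees in \cite{LPP}. The passage from Theorem~\ref{thmtrap} to a stable limit follows the method of \v Cern\'y and Wassmer \cite[Theorem 1.4]{CW} for the randomly trapped walks of \cite{BCCR}. Recursions for Laplace transforms of hitting times on trees are standard; see, for example, \cite{HS}. Proposition \ref{proptail} is due to Ben Arous and Hammond \cite[Theorem 2]{BH}. Our proof of it is an implicit renewal argument in the sense of Goldie \cite{G} and of Jelenkovi\'c and Olvera-Cravioto \cite{JO}, applied to the Laplace transform as in Durrett and Liggett \cite{DL}. The measures $\hat\P_k$ are the usual spinal measures \cite{L}, and the computation behind Lemma \ref{lemdom} is that of Breiman's lemma \cite{Br}. For constant bias, Bowditch \cite{Bo} extended the results of \cite{BFGH} to a class of offspring laws of infinite variance. We do not recover the quantitative estimates on trap geometry of \cite{BH}.

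\section{The steps to Theorem \ref{thmtrap}}\label{sectrap}

In this section $T$ is a finite weighted tree. The index $i$ runs over the children of its root, $\beta_i$ is the bias of the edge to the $i$-th child, and $W_i,u_i$ are the values of $W,u$ for the tree of descendants of that child. Thus
\begin{equation}\label{eqWrec}
W=1+\sum_i\beta_iW_i .
\end{equation}

\subsection{Proof of Lemma \ref{lemexc}}

Between its first and last steps, an excursion makes a geometric number of excursions into the subtrees of the root. With $B=\sum_i\beta_i$, this gives
\[
1-u=\frac{e^{-2\lambda}}{1+B}\sum_{j\ge0}\Big(\frac{\sum_i\beta_i(1-u_i)}{1+B}\Big)^j=\frac{1-\eps}{1+\sum_i\beta_iu_i},
\]
that is,
\begin{equation}\label{equrec}
u=\frac{\eps+\sum_i\beta_iu_i}{1+\sum_i\beta_iu_i}.
\end{equation}

We prove (\ref{eqsand}) by induction on the depth. For a single vertex, $u=\eps$ and $W=1$. In general, $u\le\eps+\sum_i\beta_i\eps W_i=\eps W$. For the other bound, let $\chi(z)=z/(1+\kappa z/q)$, which is subadditive and at most $z$. The induction hypothesis and $\beta_i\ge q$ give $\beta_iu_i\ge\chi(\eps\beta_iW_i)$. Hence $\eps+\sum_i\beta_iu_i\ge\chi(\eps W)$, and
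\[
\frac1u\le1+\frac1{\chi(\eps W)}=1+\frac\kappa q+\frac1{\eps W}=\kappa+\frac1{\eps W}.
\]
It follows that $E_T\Theta=\lim_{\lambda\downarrow0}u/\lambda=2W$.

For (\ref{eqapprox}), let $u_v$ be the value of $u$ for $T_v$, and set $\bar u=\big(R_v+1/(\omega(v)u_v)\big)^{-1}$. We claim that
\begin{equation}\label{eqprune}
0\le u-\bar u\le\eps\big(W-\omega(v)W_v\big).
\end{equation}
If $v$ is the root, then $\bar u=u$. Otherwise, say that $v$ lies in the subtree of the first child, and let $\bar u_1$ be the corresponding quantity for that subtree. Then $\bar u=\varphi(\beta_1\bar u_1)$, where $\varphi(z)=z/(1+z)$ is increasing and $1$-Lipschitz. By (\ref{equrec}) and (\ref{eqsand}),
\[
0\le u-\varphi(\beta_1u_1)\le\eps+\sum_{i\ge2}\beta_iu_i\le\eps(W-\beta_1W_1).
\]
By induction on $|v|$,
\[
0\le\varphi(\beta_1u_1)-\varphi(\beta_1\bar u_1)\le\eps\big(\beta_1W_1-\omega(v)W_v\big).
\]
Adding the two displays proves (\ref{eqprune}).

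If $v$ is not the root, then $R_v\ge1$. So (\ref{eqsand}), applied to $T_v$, gives
\[
0\le\frac{\eps\omega(v)W_v}{1+R_v\,\eps\omega(v)W_v}-\bar u\le\frac\kappa{\omega(v)}\le\kappa q^{-|v|}.
\]
Replacing $\omega(v)W_v$ by $W$ increases the fraction by at most $\eps(W-\omega(v)W_v)$. Thus $u$ and $\eps W/(1+R_v\eps W)$ are both at least $\bar u$, and both exceed it by at most the right-hand side of (\ref{eqapprox}). \qed

\subsection{Proof of Proposition \ref{proptail}}\label{sectail}

We use two classical results from \cite[Sections XI.1, XI.9 and XIII.5]{F}.
\begin{itemize}
\item \emph{Key renewal theorem.} Let $(Z_n)$ be a random walk from $0$ whose steps are positive, have mean $\mu<\infty$, and are not concentrated on any lattice $\delta\Z$. If $g:\R\to\R$ is continuous and decays exponentially at $\pm\infty$, then $\sum_{n\ge0}\E g(t-Z_n)\to\mu^{-1}\int_\R g$ as $t\to\infty$.
\item \emph{Karamata's Tauberian theorem.} If $W\ge0$, $0<\gamma<1$, $d>0$ and $\E[1-e^{-sW}]\sim d\,\Gamma(1-\gamma)s^\gamma$ as $s\downarrow0$, then $\P(W>x)\sim dx^{-\gamma}$ as $x\to\infty$.
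\end{itemize}

Set $\ell(s)=\Eh[1-e^{-sW}]$ and $\bar\ell(s)=\int\ell(sy)\,\nu(dy)$. Fix $\theta\in(\gamma/2,\gamma)$. Since $\theta<1$,
\[
\Eh W^\theta\le\Eh\sum_v\omega(v)^\theta=\sum_{k\ge0}\Big(m\int y^\theta\nu(dy)\Big)^k<\infty ,
\]
so that $\bar\ell(s)\le\min(1,Cs^\theta)$. By (\ref{eqWrec}), $1-\ell(s)=e^{-s}h(1-\bar\ell(s))$. We rewrite this as $\ell=m\bar\ell+r_+-r_-$, where
\begin{equation}\label{eqr}
\begin{aligned}
r_+(s)&=(1-e^{-s})\,h(1-\bar\ell(s))\in\big[0,\min(1,s)\big],\\
r_-(s)&=h(1-\bar\ell(s))-1+m\bar\ell(s)\in\big[0,h''(1)\bar\ell(s)^2\big].
\end{aligned}
\end{equation}

Put $G(t)=e^{\gamma t}\ell(e^{-t})$, $g(t)=e^{\gamma t}(r_+-r_-)(e^{-t})$ and $Z_n=\log(\tilde\beta_1\cdots\tilde\beta_n)$. The equation becomes
\[
G(t)=g(t)+\E\,G(t-Z_1).
\]
Since $0\le G(t)\le e^{\gamma t}$ and $Z_n\ge n\log q$, iteration gives $G(t)=\sum_{n\ge0}\E g(t-Z_n)$. The function $g$ is continuous, and it decays exponentially at $\pm\infty$ because $0<\gamma<\min(1,2\theta)$. By Hypothesis \ref{hypnu}, the key renewal theorem applies. With $\mu=\E Z_1$, it yields
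\begin{equation}\label{eqlimG}
\lim_{s\downarrow0}s^{-\gamma}\ell(s)=\frac1\mu\int_0^\infty\big(r_+(s)-r_-(s)\big)\frac{ds}{s^{1+\gamma}}=:d_1\Gamma(1-\gamma).
\end{equation}

It remains to check that the limit is positive. By (\ref{eqr}), $\ell(s)\ge(1-Cs^\theta)m\bar\ell(s)$. So there is $t_0$ such that, for $t>t_0$,
\[
G(t)\ge\Big(1-\tfrac12e^{-\theta(t-t_0)}\Big)\min_{[t-\log Q,\;t-\log q]}G .
\]
Apply this repeatedly, passing each time to a minimizer, until the argument falls in $[t_0-\log Q,t_0]$. The points at which it is applied exceed $t_0$ and are at least $\log q$ apart. Since $G$ is continuous and positive, for all $t>t_0$,
\[
G(t)\ge\prod_{j\ge0}\big(1-\tfrac12q^{-\theta j}\big)\min_{[t_0-\log Q,\;t_0]}G>0 .
\]
Thus $d_1>0$, and Karamata's theorem completes the proof. \qed

\subsection{Proof of Lemma \ref{lemdom}}

Given that $v\in T$ and given $T^{[v]}$, the tree $T_v$ has law $\Ph$. Both $\omega(v)$ and $W'_v=W-\omega(v)W_v$ are functions of $T^{[v]}$. Hence, for $y\ge1$,
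\begin{multline*}
\Eh\Big[\sum_{|v|=k}F(T^{[v]})\,\one\{W'_v\le\sqrt x,\ \omega(v)W_v>xy\}\Bigm|W>x\Big]\\
=\Eh\sum_{|v|=k}F(T^{[v]})\,\one\{W'_v\le\sqrt x\}\,\frac{\tau(xy/\omega(v))}{\tau(x)},
\end{multline*}
where $\tau(x)=\Ph(W>x)$. By Proposition \ref{proptail}, the ratio tends to $y^{-\gamma}\omega(v)^\gamma$. It is bounded, since $\omega(v)\le Q^k$. So the expression converges to $y^{-\gamma}\hat\E_kF$.

The choice $F=1$, $y=1$ shows that an $x$-dominant vertex exists with conditional probability tending to one. The general case gives the joint limit law, since $0\le W/x-\omega(v)W_v/x\le x^{-1/2}$ at such a vertex. \qed

\subsection{The proof of Theorem \ref{thmtrap}}

Fix $\delta>0$, set $x=\delta/\eps$, and condition on $W>x$. If $v$ is an $x$-dominant vertex of generation $k$, then (\ref{eqapprox}) gives
\[
\Big|u-\frac{\eps W}{1+R_v\,\eps W}\Big|\le\sqrt{\delta\eps}+\kappa q^{-k}.
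\]
By Lemma \ref{lemdom}, $(R_v,\eps W)$ converges in law as $\lambda\downarrow0$ to the independent pair $(R^{(k)},\delta V)$. Since $k$ is arbitrary, $u$ converges in law to $\delta V/(1+R\delta V)$. With $\Phi(z)=1-(1-z)^N$, Proposition \ref{proptail} now gives
\[
\eps^{-\gamma}\,\Eh\big[\Phi(u);\,\eps W>\delta\big]\longrightarrow
\gamma d_1\,\E\int_\delta^\infty\Phi\Big(\frac w{1+Rw}\Big)\frac{dw}{w^{1+\gamma}} .
\]
On the other hand, $\Phi(u)\le Nu\le N\eps W$, so that
\[
\eps^{-\gamma}\,\Eh\big[\Phi(u);\,\eps W\le\delta\big]\le N\eps^{1-\gamma}\int_0^{\delta/\eps}\Ph(W>y)\,dy\le CN\delta^{1-\gamma}.
\]
Let $\delta\downarrow0$ and recall that $\eps\sim2\lambda$. The limit $a_N$ is positive and finite because $0<\Phi(w/(1+Rw))\le\min(1,Nw)$. \qed

\section{From one trap to the whole trajectory}\label{secwalk}

There are three steps. We prove Proposition \ref{propcount} by cutting $Y$ into independent blocks. We then compute the Laplace transform of the time $\bhit_n$ at which $X$ first reaches a backbone vertex of generation $n$. Finally, we pass from $\bhit_n$ to $\hit_n$ and $|X(n)|$.

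\subsection{Step 1: proof of Proposition \ref{propcount}}\label{secblocks}

Call a step along an edge of the backbone a backbone step, and let $B_n$ be the number of these made by time $\sigma_n$. Given $\sk$ and the past, the next backbone step leads away from the root with probability at least $q/(1+q)$. Comparison with a biased walk on $\Z$ shows that $\E B_n\le n(q+1)/(q-1)$ and that, for every skeleton,
\begin{equation}\label{eqback}
\begin{gathered}
\text{the walk from a backbone vertex ever visits its $k$-th ancestor}\\
\text{with probability at most $q^{-k}$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lemlinear}
We have $\E\sigma_n\le Cn$.
\end{lemma}

\noindent{\bf Proof.}
Fix the skeleton. Let $v$ be a backbone vertex with $K$ children, $J$ of them in the backbone, and let $Z$ be the normalizing constant of the jump law at $v$. By (\ref{eqback}), the walk from $v$ steps to a backbone child and never returns with probability at least $Jq(1-q^{-1})/Z$. So it visits $v$ at most $Z/(J(q-1))$ times on average. At each visit it steps to a given bud of $v$ with probability at most $Q/Z$. Hence
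\begin{equation}\label{eqbudvisits}
\text{the walk from $v$ visits each bud of $v$ at most }\frac Q{J(q-1)}\text{ times on average.}
\end{equation}
If $J$ is binomial with parameters $K$ and $1-\pext$, then $1/(J+1)$ has mean at most $1/((K+1)(1-\pext))$. Since $1/J\le2/(J+1)$ for $J\ge1$, the family of a backbone vertex satisfies $\E[K/J]\le2(1-\pext)^{-2}$.

Given that $v$ is in the backbone, whether $Y$ reaches $v$ before $\sigma_n$ is independent of the family of $v$. At most $B_n$ backbone vertices are reached before $\sigma_n$. So the mean number of visits to buds before $\sigma_n$ is at most $C\,\E B_n$. Each such visit takes two steps of $Y$. \qed

\medskip

Write $v_n=Y(\sigma_n)$. Call $n\ge1$ a \emph{regeneration level} if $Y$ stays in $\sk_{v_n}$ from time $\sigma_n$ on. List these levels as $L_1<L_2<\cdots$ and set $L_0=0$. \emph{Block $i$} consists of the tree $\sk_{v_{L_i}}$, with the strict descendants of $v_{L_{i+1}}$ removed, and the path of $Y$ during $[\sigma_{L_i},\sigma_{L_{i+1}}]$. Its height is $L_{i+1}-L_i$ and its duration is $\sigma_{L_{i+1}}-\sigma_{L_i}$.

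\begin{lemma}\label{lemblocks}
There are almost surely infinitely many regeneration levels. The blocks are independent. Those of index $i\ge1$ are identically distributed, and their height and duration have finite means.
\end{lemma}

\noindent{\bf Proof.}
For $n\ge1$, let the \emph{past} at $n$ consist of $\sk$ with the strict descendants of $v_n$ removed, and the path up to time $\sigma_n$. Let the \emph{future} at $n$ consist of $\sk_{v_n}$ and the path from time $\sigma_n$ until it leaves this tree, if it ever does. Before $\sigma_n$, the walk has visited no backbone vertex of generation $n$. So, by the branching property and the strong Markov property, the future is independent of the past, and its law does not depend on $n$. In particular, $n$ is a regeneration level with a fixed probability $p_*$, independently of the past. By (\ref{eqback}), $p_*\ge1-1/q$.

Let $\mathcal F_n$ be generated by the path up to $\sigma_n$, with each vertex labelled as backbone or bud. For $n\ge k$, the event that some level at least $k$ is a regeneration level has probability at least $p_*$ given $\mathcal F_n$. By L\'evy's zero-one law it has probability one.

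If $n$ is a regeneration level, then $k<n$ is one precisely when $Y$ stays in $\sk_{v_k}$ during $[\sigma_k,\sigma_n]$. Thus $\{L_i=n\}$ is the intersection of an event of the past at $n$ with the event that $n$ is a regeneration level. On it, blocks $0,\dots,i-1$ are functions of that past. Summing over $n$, we see that, for $i\ge1$, the future at $L_i$ is independent of these blocks and has a law that does not depend on $i$. Block $i$ is a function of this future. This proves the assertions about independence and identical distribution.

By the strong law, the proportion of regeneration levels in $\{1,\dots,n\}$ tends to $1/\E(L_2-L_1)$. This proportion has mean $p_*$, so $\E(L_2-L_1)=1/p_*$. The strong law and the monotonicity of $\sigma_n$ then give $\sigma_n/n\to p_*\E(\sigma_{L_2}-\sigma_{L_1})$ almost surely. The limit is finite by Lemma \ref{lemlinear} and Fatou's lemma. \qed

\medskip

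\noindent{\bf Proof of Proposition \ref{propcount}.}
We have just seen that $\sigma_n=O(n)$. A bud visited in block $i$ has its parent in a generation belonging to $[L_i,L_{i+1})$, so all visits to it occur in that block. Set
\[
\psi_N=p_*\,\E\big[\text{number of buds visited exactly $N$ times in block }1\big].
\]
Then $\sum_NN\psi_N$ is $p_*$ times the mean number of visits to buds in block $1$, which is finite. Also $\psi_1>0$: with positive probability, the path in block $1$ steps to a bud, steps back, and ends with a step to a backbone child.

For $L_i\le n<L_{i+1}$, the incomplete block $i$ contributes at most its duration to $\sum_NNM_N(n)$, and this duration is almost surely $o(i)$. The strong law therefore gives
\[
\frac{M_N(n)}n\to\psi_N\ \text{ for each }N,\qquad\text{and}\qquad\sum_NN\frac{M_N(n)}n\to\sum_NN\psi_N .
\]
Scheff\'e's lemma completes the proof. \qed

\subsection{Step 2: the stable limit for $\bhit_n$}

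Let $\gamma<1$. The time $\bhit_n$ equals $B_n$ plus the durations of the excursions that correspond to visits of $Y$ to buds before $\sigma_n$. Set $\Lambda_N(\lambda)=-\log\Eh[(1-u(\lambda))^N]$. By (\ref{eqindep}), we have the identity
\begin{equation}\label{eqlaplace}
\E\big[e^{-\lambda\bhit_n}\bigm|\sk,Y\big]=\exp\Big\{-\lambda B_n-\sum_{N\ge1}M_N(n)\Lambda_N(\lambda)\Big\}.
\end{equation}
Fix $\lambda>0$ and put $\lambda_n=\lambda n^{-1/\gamma}$. Theorem \ref{thmtrap} gives $n\Lambda_N(\lambda_n)\to a_N\lambda^\gamma$, and Jensen's inequality gives $n\Lambda_N(\lambda_n)\le Nn\Lambda_1(\lambda_n)\le CN$. By Proposition \ref{propcount}, almost surely, $\lambda_nB_n\to0$ and
\[
\sum_N\frac{M_N(n)}n\;n\Lambda_N(\lambda_n)\longrightarrow\xi\lambda^\gamma,\qquad\text{where }\ \xi:=\sum_N\psi_Na_N\in(0,\infty).
\]
Taking expectations in (\ref{eqlaplace}), we find that $\E e^{-\lambda_n\bhit_n}\to e^{-\xi\lambda^\gamma}$. Hence
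\begin{equation}\label{eqbarlimit}
n^{-1/\gamma}\,\bhit_n\longrightarrow\xi^{1/\gamma}S_\gamma\quad\text{in distribution.}
\end{equation}

\subsection{Step 3: deriving Theorem \ref{thm}}

For now, let $\gamma>0$ be arbitrary. Add to each block the traps visited during it and the excursions made into them. By (\ref{eqindep}), the enlarged blocks of index $i\ge1$ are still independent and identically distributed. Let $\Delta_i$ be the sum of the depths of the traps visited in block $i$. Since $\Ph(D\ge k)\le m^k$, we have $\E\Delta_1<\infty$, so that $\Delta_i=o(i)$ almost surely.

Set $\mathcal N(t)=\max\{n:\bhit_n\le t\}$. If $\bhit_{L_i}\le t<\bhit_{L_{i+1}}$, then both $\mathcal N(t)$ and $|X(t)|$ lie in $[L_i,L_{i+1}+\Delta_i]$. As $L_i\sim i/p_*$, it follows that
\begin{equation}\label{eqratio}
|X(t)|/\mathcal N(t)\longrightarrow1\quad\text{almost surely.}
\end{equation}
Taking $t=\hit_n$, we see that, for each $\delta\in(0,1)$, almost surely for all large $n$,
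\begin{equation}\label{eqsqueeze}
\bhit_{\lfloor(1-\delta)n\rfloor}\le\hit_n\le\bhit_n .
\end{equation}

Suppose that $\gamma<1$. The first limit in (\ref{eqmain}) follows from (\ref{eqbarlimit}) and (\ref{eqsqueeze}). Since $S_\gamma$ has no atoms, (\ref{eqbarlimit}) also gives, for $z>0$,
\[
\P\big(\mathcal N(t)\ge zt^\gamma\big)=\P\big(\bhit_{\lceil zt^\gamma\rceil}\le t\big)\longrightarrow\P\big((z\xi)^{1/\gamma}S_\gamma\le1\big)=\P\big(\xi^{-1}S_\gamma^{-\gamma}\ge z\big).
\]
With (\ref{eqratio}), this proves the second limit.

Suppose that $\gamma>1$. Then $m\int y\,\nu(dy)<1$, so $\Eh W=\sum_k\big(m\int y\,\nu(dy)\big)^k$ is finite. Given $(\sk,Y)$, each excursion has mean duration $2\Eh W$, by Lemma \ref{lemexc}. Hence $\bhit_{L_2}-\bhit_{L_1}$ has finite mean. By the strong law and monotonicity,
\[
\bhit_n/n\longrightarrow p_*\,\E\big(\bhit_{L_2}-\bhit_{L_1}\big)\in[1,\infty)\quad\text{almost surely.}
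\]
By (\ref{eqsqueeze}), $\hit_n/n$ has the same limit. This proves Theorem \ref{thm}, with $\xi=\sum_N\psi_Na_N$. \qed

\section{Identifying the constant}\label{secident}

Here we prove Proposition \ref{propconst}, which supplies the second expression in (\ref{eqxi}). Throughout, $\gamma<1$. We will twice use the numbers
\[
\pi_j=m^{-1}h'\big(\Ph(D\le j)\big)\in(0,1],\qquad j\ge0 .
\]
They satisfy $1-\pi_j\le Cm^j$, because $h''(1)<\infty$ and $\Ph(D>j)\le m^{j+1}$.

\subsection{The constant $d_1$}

The functions $r_+(s)$ and $r_-(s)$ in (\ref{eqr}) are the means of the non-negative variables
\[
(1-e^{-sW})-(1-e^{-s(W-1)})\qquad\text{and}\qquad\sum_i(1-e^{-s\beta_iW_i})-(1-e^{-s(W-1)}).
\]
Both functions are integrable against $s^{-1-\gamma}ds$, and $\int_0^\infty(1-e^{-sz})s^{-1-\gamma}ds=\Gamma(1-\gamma)z^\gamma/\gamma$. So Tonelli's theorem turns (\ref{eqlimG}) into
\[
\gamma\mu d_1=\Eh\Big[W^\gamma-\sum_i(\beta_iW_i)^\gamma\Big],
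\]
and shows that the variable in brackets is integrable. Let $A_k=\Eh[W^\gamma;D\le k]$. By subadditivity and (\ref{eqgamma}), $A_k\le k+1$. The event $\{D\le k\}$ says that every subtree of the root has depth at most $k-1$. The last expectation, restricted to this event, is therefore $A_k-\pi_{k-1}A_{k-1}$. Since $(1-\pi_{k-1})A_{k-1}\to0$, we obtain $A_k-A_{k-1}\to\gamma\mu d_1$. As $\mu=m\int y^\gamma\log y\,\nu(dy)$, this is (\ref{eqdone}).

\subsection{The law $\Qout$ and the sum over $N$}

Let $I_i$ be the number of distinct buds visited in block $i$, and set $U(j)=\sum_{i\ge0}\P(I_0+\dots+I_i=j)$ for $j\in\Z$. We know that $\E I_1<\infty$ and $\P(I_1=1)>0$. Under these conditions, the arithmetic renewal theorem \cite[Section XI.1]{F} states that $U(j)\to1/\E I_1$ as $j\to\infty$. In particular, $U$ is bounded.

Fix $k$, and let $F$ be a bounded function of the ball of radius $k$ about a bud, taken in the tree formed by the backbone and that bud. For a bud in block $i>k$, this ball is determined by the bud and blocks $i-k,\dots,i+k$. Let $F_l$ be the value of $F$ at the $l$-th bud of block $k+1$. Summing over the block that contains $b_j$ gives
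\[
\E\big[F(b_j);\ j>I_0+\dots+I_k\big]=\E\sum_{l=1}^{I_{k+1}}F_l\;U(j-l-I_1-\dots-I_k)\longrightarrow\frac1{\E I_1}\,\E\sum_{l=1}^{I_{k+1}}F_l .
\]
The event on the left has probability tending to one. The limits are thus consistent probability laws as $k$ varies, and they define $\Qout$.

As in \cite{H}, $\pesc$ is a uniform limit of functions of such balls. Indeed, suppose that the walk from the head reaches a backbone vertex at distance $2k$ and later returns. Either it has visited the $k$-th ancestor of the head, or on its way back it visits the $k$-th ancestor of the first such vertex reached. By (\ref{eqback}), this has probability at most $2q^{-k}$. Hence the value of $\pesc$ at $b_j$ converges in law to $\pesc$ under $\Qout$.

Given $\sk$ and the path up to the discovery of $b_j$, the total number of visits to $b_j$ is geometric with parameter $\pesc$. By the strong law for blocks, the proportion of $b_1,\dots,b_j$ that are visited exactly $N$ times tends to $\psi_N/\psi$. Taking expectations,
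\[
\psi_N=\psi\,\E_{\Qout}\big[\pesc(1-\pesc)^{N-1}\big].
\]

From now on, let $\pesc$ have its law under $\Qout$ and be independent of $R$. Set $\hat c=\pesc^{-1}+R-1$. Summing a geometric series,
\[
\sum_{N\ge1}\pesc(1-\pesc)^{N-1}\Big[1-\Big(1-\frac w{1+Rw}\Big)^N\Big]=\frac w{\pesc(1+\hat cw)} .
\]
Since $\gamma\int_0^\infty w^{-\gamma}(1+\hat cw)^{-1}dw=\hat c^{\,\gamma-1}\Gamma(1+\gamma)\Gamma(1-\gamma)$, we conclude that
\begin{equation}\label{eqxiclosed}
\sum_N\psi_Na_N=\psi\,d_1\,\Gamma(1+\gamma)\Gamma(1-\gamma)\;\E\Big[\frac{(2\hat c)^\gamma}{\pesc\,\hat c}\Big].
\end{equation}
It remains to show that the last expectation is $\eta d_2$.

\subsection{The law $\rho$ and the constant $\eta$}

The edge from a vertex $v$ of a trap to its parent has conductance $\omega(v)$. The gambler's ruin formula gives $\pde^{-1}=\sum_{v\le\vbase}1/\omega(v)$. Thus
\begin{equation}\label{eqpde}
0\le\pde^{-1}-R_v\le\kappa q^{-|v|}\qquad\text{whenever }v\le\vbase .
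\end{equation}
In particular $\pde^{-1}\le\kappa$. Also $\pesc^{-1}-1\le Q/(q-1)$, by (\ref{eqbudvisits}). So $c_f$ and $\hat c$ lie in $[1,C_0]$, where $C_0=\kappa+Q/(q-1)$.

By (\ref{eqgamma}), cutting a sample of $\hat\P_{k+1}$ at the parent of its marked vertex gives a sample of $\hat\P_k$. These laws therefore define an infinite tree $\hat T$. It has a unique infinite ray, whose biases are independent with law $\tilde\nu$. For this tree, we may identify $\pde^{-1}$ with $R$, and $c_f$ with $\hat c$.

Now condition a $\Ph$-trap on $W>x$, and let $x\to\infty$. Since Lemma \ref{lemdom} holds for every generation, $D\to\infty$ in probability. By the same lemma, the depth of $T^{[v]}$ is tight, where $v$ is the $x$-dominant vertex of a fixed generation $k$. So $v\le\vbase$ with probability tending to one. Let $F$ be a bounded function of finitely many generations. Lemma \ref{lemdom} and (\ref{eqpde}), with $k$ arbitrarily large, give
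\[
\big(F(T),\,\pde^{-1},\,W/x\big)\longrightarrow\big(F(\hat T),\,R,\,V\big)\quad\text{in law},
\]
with $V$ independent of $\hat T$.

Under $\Q$ the backbone is independent of the trap, so we may condition on it and allow $F$ to depend on it too. The event $\{2c_fW>x\}$ is contained in $\{W>x/(2C_0)\}$. Conditioning on the latter event, we obtain
\[
x^\gamma\,\E_\Q\big[F;\,2c_fW>x\big]\longrightarrow d_1(2C_0)^\gamma\,\E\big[F;\,\hat cV>C_0\big]=d_1\,\E\big[F\,(2\hat c)^\gamma\big],
\]
where on the right the backbone has law $\Qout$ and the trap is an independent copy of $\hat T$. So $\rho$ exists, and has density $(2\hat c)^\gamma/\E[(2\hat c)^\gamma]$ with respect to this product law. The fraction in (\ref{eqeta}) equals $1/(\pesc c_f)$. Hence
\begin{equation}\label{eqetaclosed}
\eta\;\E\big[(2\hat c)^\gamma\big]=\E\Big[\frac{(2\hat c)^\gamma}{\pesc\,\hat c}\Big].
\end{equation}

\subsection{The constant $d_2$}

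We show that $d_2=\E[(2\hat c)^\gamma]$. If $z_k$ exists, then $|z_k|\ge k$ and $z_k<\vbase$. Let $v\le z_k$ be the vertex of generation $k$ on the path to $z_k$. By (\ref{eqpde}), replacing $\pde^{-1}$ by $R_v$ changes $c_f$ by a factor $1+O(q^{-k})$. Given the shape of the trap, the biases are independent with law $\nu$. Weighting by $\omega(z_k)^\gamma$ changes their law on the path to $z_k$ into $\tilde\nu$, and produces a factor $m^{-|z_k|}$. Therefore
\begin{equation}\label{eqdtwostep}
\E_\Q\big[(2c_f\omega(z_k))^\gamma;\,z_k\text{ exists}\big]=\big(1+O(q^{-k})\big)\,\E\big[(2\hat c)^\gamma\big]\;\Eh\big[m^{-|z_k|};\,z_k\text{ exists}\big].
\end{equation}

Set $h_0=h(0)=p_0/\pext$. Given the first $n$ generations and that a specified vertex of generation $n$ is a cutpoint, the tree of its descendants has law $\Ph(\,\cdot\mid D\ge1)$. So, under this conditioned law, the depths of the cutpoints form a terminating renewal process. Let $h^{\circ n}$ be the $n$-th iterate of $h$. Generation $n$ has exactly one vertex with children with $\Ph$-probability
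\[
(1-h_0)\,(h^{\circ n})'(h_0)=(1-h_0)\,m^n\prod_{j<n}\pi_j ,
\]
by the chain rule and $h^{\circ j}(h_0)=\Ph(D\le j)$. With $\zeta(s)=\Eh\big[(s/m)^{|z_1|};\,z_1\text{ exists}\bigm|D\ge1\big]$, it follows that
\[
\sum_{k\ge0}\zeta(s)^k=\sum_{n\ge0}s^n\prod_{j<n}\pi_j .
\]
The products decrease to a positive limit. So the series converges for $s<1$ and diverges for $s=1$, which forces $\zeta(1)=1$ by monotone convergence. The last factor in (\ref{eqdtwostep}) is thus $(1-h_0)\zeta(1)^k=1-h_0$.

Hence the limit in (\ref{eqdtwo}) exists and $d_2=\E[(2\hat c)^\gamma]$. Together with (\ref{eqxiclosed}) and (\ref{eqetaclosed}), this proves Proposition \ref{propconst}. \qed

\end{document}
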